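\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The exact light cone of Klein-Gordon fields on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metric graphs, Klein-Gordon equation, lacunae, local commutativity}
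\subjclass{34B45, 35L05, 35L20}

\begin{document}

\begin{abstract}
Finite propagation speed confines the Klein-Gordon kernel on a metric graph to the light cone. We determine its support exactly, for every finite graph and all local self-adjoint boundary conditions. For positive mass the support is $|t|\ge\tau(p,q)$, without lacunae. The arrival time $\tau$ is independent of the mass and can be read off from one finite determinant. It equals the distance $d$ for Kirchhoff and for generic boundary conditions, but interference can make it larger. A signal that arrives at all does so by time $L$ on a compact graph of total length $L$, and by time $2L-d$ in the presence of external edges. Both bounds are attained. We also characterize the lacunae for zero mass, and give a necessary and sufficient condition for free quantum fields in two regions to commute.
\end{abstract}

\maketitle

\section{Introduction}

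A Laplace operator $-\Delta_{A,B}$ on a metric graph and a mass $m\ge0$ determine the Klein-Gordon kernel
\begin{equation}\label{kernel}
G_m(t)=\frac{\sin\big(t\sqrt{-\Delta_{A,B}+m^2}\,\big)}{\sqrt{-\Delta_{A,B}+m^2}}.
\end{equation}
It propagates Cauchy data, and it is the commutator function of the free quantum field. Schrader \cite{S} proved that $G_m(t)(p,q)=0$ for $|t|<d(p,q)$ in two cases: on single vertex graphs, and in the absence of discrete eigenvalues when $p$ or $q$ lies on an external edge. Kostrykin, Potthoff and Schrader \cite{KPS} proved finite propagation speed at all points for a class of non-negative Laplacians, using energy estimates. For the remaining local boundary conditions it can be obtained from the general equivalence with Davies-Gaffney estimates \cite{Si}, so we do not regard this extension as new.

These results bound the support from one side. On a graph the converse can fail in two ways. Waves that travel along different walks of equal length may cancel, which delays the signal or suppresses it completely. Also the tails of waves that have already passed may add up to zero on a time interval, called a \emph{lacuna}. In this article we settle both questions for finite graphs with constant mass. No assumption is made on the spectrum, on the sign of the Laplacian, or on the position of the two points.

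Our results are as follows. There is an arrival time $\tau(p,q)\in[d(p,q),\infty]$, depending only on the Laplacian, such that
\begin{equation}\label{main}
\operatorname{supp}G_m(\cdot)(p,q)=\{t\in\R : |t|\ge\tau(p,q)\}\qquad\text{for every }m>0.
\end{equation}
It is the smallest exponent in an explicit exponential polynomial. If it is finite, then
\begin{equation}\label{bounds}
\tau\le L\quad\text{on compact graphs},\qquad \tau\le 2L-d\quad\text{in general}.
\end{equation}
Here $L$ is the total length of the graph, with the external edges counted only as far as $p$ and $q$. Every triple $(d,\tau,L)$ with $0<d\le\tau$ allowed by \eqref{bounds} occurs. For $m=0$ lacunae exist, and we give a criterion for them and a sharp bound on their length. The proofs rest on reversing the sign of the spectral parameter. For $m>0$ a lacuna would turn a truncated Green's function into an even entire function vanishing at infinity. The same reversal makes the exponents of the determinant symmetric about $L$, which leads to \eqref{bounds}.

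Several ingredients are known. Walk expansions go back to Roth \cite{Roth}; for Green's functions with general boundary conditions see \cite{KS2}, and for the wave equation see \cite{CF,FT}. The secular determinant and its symmetry are standard \cite{KoS}, and its exponents were used in \cite{DP} to count resonances. The time $2L$ is familiar from control theory on networks \cite{DZ}. Our use of the square root is similar in spirit to the anti-locality theorem of Segal and Goodman \cite{SG}. The closest earlier result on the arrival time known to us is due to Borthwick, Harrell and Jones \cite{BHJ}. They give the off-diagonal heat kernel asymptotics of compact Kirchhoff graphs, which amounts to $\tau=d$ in that case. Destructive interference of shortest paths is known in discrete models \cite{VMD,SHZB}. To our knowledge \eqref{main}, \eqref{bounds} and the bound on massless lacunae are new.

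Section \ref{sec:laplace} introduces the arrival time and states its properties. Section \ref{sec:classical} contains the support theorem, and Section \ref{sec:fields} its consequences for quantum fields and the examples showing sharpness. The two theorems are proved in Appendices \ref{app:A} and \ref{app:B}.

\section{Laplace operators on metric graphs and their Green's functions}\label{sec:laplace}

\subsection{Basic concepts}
Let $\cG$ be a finite connected metric graph with vertex set $\cV$, internal edges $i\in\cI$ identified with $[0,a_i]$, and external edges $e\in\cE$ identified with $[0,\infty)$. Tadpoles and multiple edges are allowed. The graph is compact if $\cE=\emptyset$.

An internal edge has two \emph{ends} $\alpha,\bar\alpha$, and an external edge has one. We write $\cB$ for the set of ends, $v(\alpha)$ for the vertex at $\alpha$, and $e_\alpha$ for the standard basis of $\C^{\cB}$. A point is a pair $p=(j,x)$ with $x$ in the closed interval of the edge $j$. Its distance along $j$ from an end $\alpha$ of $j$ is $x_\alpha$. Since functions may jump at a vertex, different ends at one vertex count as different points at distance zero. The points that are not ends form the set $\cG^\circ$.

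We write $d=d(p,q)$ for the distance. By $L=L(p,q)$ we denote the total length of the internal edges together with the initial pieces of external edges needed to reach $p$ and $q$.

Let $\underline\psi,\underline\psi'\in\C^{\cB}$ be the boundary values of a function $\psi$ and of its inward derivative. The operator $-\Delta_{A,B}$ acts as $-d^2/dx^2$, with boundary conditions $A\underline\psi+B\underline\psi'=0$. We assume throughout that they are self-adjoint and local \cite{KS1}. By \cite[Theorem 1.4.4]{BK} they can then be written as
\begin{equation}\label{bc}
P\underline\psi=0,\qquad Q\underline\psi'=\Lambda\underline\psi.
\end{equation}
Here $P$ is an orthogonal projector, $Q=1-P$, and $\Lambda=Q\Lambda Q$ is hermitian. All three matrices are block diagonal with respect to the vertices. The operator is bounded below. Put $r=\rank\Lambda=\rank AB^\dagger$.

We use a spectral parameter $\kappa$ and set $\zeta=1/\kappa$. A function which near each end $\alpha$ has the form $b^{\rm in}_\alpha\e^{\kappa x_\alpha}+b^{\rm out}_\alpha\e^{-\kappa x_\alpha}$ satisfies \eqref{bc} if and only if $b^{\rm out}=Sb^{\rm in}$, where
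\begin{equation}\label{S}
S(\zeta)=(1+\zeta\Lambda)^{-1}(Q-P-\zeta\Lambda).
\end{equation}
This vertex scattering matrix is rational in $\zeta$, and $\|S(\zeta)\|\le3$ if $|\zeta|\,\|\Lambda\|\le1/2$. Finally put $z_i=\e^{-\kappa a_i}$. Define the symmetric matrix $T$ by $Te_\alpha=z_ie_{\bar\alpha}$ for the ends of $i\in\cI$, and by $Te_\alpha=0$ for external ends.

\subsection{Walk representation and the arrival time}
Let $p=(i,x)$ and $q=(j,y)$. A \emph{walk} from $q$ to $p$ is a sequence of ends $(\beta_0,\alpha_0,\dots,\beta_n,\alpha_n)$, $n\ge0$, where $\beta_0$ is an end of $j$, $\alpha_n$ is an end of $i$, $v(\alpha_k)=v(\beta_k)$, and $\beta_{k+1}=\bar\alpha_k$ for $k<n$. It traverses $n$ internal edges. Its \emph{length} is the sum of their lengths plus $y_{\beta_0}+x_{\alpha_n}$, and its \emph{amplitude} is $\prod_{k=0}^nS_{\alpha_k\beta_k}(\zeta)$. If $i=j$, the direct segment also counts as a walk, with $n=0$, length $|x-y|$ and amplitude $1$.

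Every walk has length at least $d(p,q)$. For $n\ge1$ there are at most $4|\cB|^n$ walks traversing $n$ edges, each of length at least $n\min_i a_i$. So only finitely many walks are shorter than a given bound. Let $c_\ell(\zeta)$ be the sum of the amplitudes of all walks of length $\ell$. Define the \emph{truncated Green's function}
\begin{equation}\label{Rt}
R_t(\kappa)=R_t(\kappa;p,q)=\frac{1}{2\kappa}\sum_{\ell<t}c_\ell(1/\kappa)\,\e^{-\kappa\ell}.
\end{equation}
It is meromorphic in $\kappa\in\C$. Poles can occur only at $0$ and at the eigenvalues of $-\Lambda$.

\begin{lemma}[cf.\ \cite{KS2}]\label{lem:green}
For large $\kappa>0$ the resolvent $(-\Delta_{A,B}+\kappa^2)^{-1}$ has the kernel
\begin{equation}\label{green}
R(\kappa;p,q)=\frac{\zeta}{2}\Big(\delta_{ij}\e^{-\kappa|x-y|}+\eta(p)^T(1-ST)^{-1}S\,\eta(q)\Big)
=\frac{\zeta}{2}\sum_\ell c_\ell(\zeta)\e^{-\kappa\ell},
\end{equation}
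where $\eta(p)=\sum_\alpha\e^{-\kappa x_\alpha}e_\alpha$, summed over the ends of the edge of $p$. For fixed $t$ one has $R-R_t=O(\e^{-\kappa t})$ as $\kappa\to+\infty$.
\end{lemma}

\begin{proof}
For $q\in\cG^\circ$ the function $p\mapsto\frac\zeta2(\delta_{ij}\e^{-\kappa|x-y|}+\eta(p)^Tb)$ is square integrable and solves $-u''+\kappa^2u=\delta_q$ on the edges. Up to the factor $\zeta/2$ it has $b^{\rm out}=b$ and $b^{\rm in}=\eta(q)+Tb$. Solving $b=S(\eta(q)+Tb)$ gives the first formula, which extends to the ends by continuity. The Neumann series gives the second. For large $\kappa_0$ the sum over all walks of $3^{n+1}\e^{-\kappa_0\ell}$ converges. Hence for $\kappa\ge\kappa_0$ the terms with $\ell\ge t$ contribute at most $C\e^{-(\kappa-\kappa_0)t}$.
\end{proof}

We define the \emph{arrival time} by
\[
\tau=\tau(p,q)=\min\{\ell : c_\ell\not\equiv0\}\ \ge\ d(p,q),
\]
with $\tau=\infty$ if all $c_\ell$ vanish. In that case $R(\cdot\,;p,q)\equiv0$. If $\tau<\infty$, write $c_\tau(\zeta)=\gamma\zeta^\nu+O(\zeta^{\nu+1})$ with $\gamma\ne0$. Lemma \ref{lem:green} gives
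\begin{equation}\label{asym}
R(\kappa;p,q)=\tfrac12\gamma\,\kappa^{-\nu-1}\e^{-\kappa\tau}\,(1+o(1)),\qquad\kappa\to+\infty.
\end{equation}
In particular $\tau,\nu,\gamma$ are determined by the Green's function.

Call a vertex \emph{transmitting} if $S_{\alpha\beta}\not\equiv0$ for all its ends $\alpha\ne\beta$. By \eqref{S}, the map $(P,\Lambda)\mapsto U=S(\ii)$ is a Cayley transform. It identifies the local boundary conditions with the group $\prod_{v}\mathrm U(\deg v)$.

\begin{proposition}\label{prop:geodesic}
For $p,q\in\cG^\circ$ one has $\tau(p,q)=d(p,q)$ if and only if the sum of the amplitudes of the shortest paths from $q$ to $p$ is not identically zero. This holds for all $p,q\in\cG^\circ$ in each of the following cases.
\begin{enumerate}
\item[(a)] Every vertex of degree at least two carries a Kirchhoff condition or a $\delta$-coupling of any strength.
\item[(b)] $\cG$ is a tree and all vertices are transmitting.
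\item[(c)] $U$ lies outside a closed set of Haar measure zero, which depends on the metric graph.
\end{enumerate}
\end{proposition}

\begin{proof}
The walks of length $d$ are the shortest paths, which gives the criterion. A shortest path enters and leaves a vertex through different ends.

In case (a) the block of $Q$ at $v$ projects onto the constant vectors. The off-diagonal entries of $S(0)=2Q-1$ in this block are $2/\deg v$, so $c_d(0)>0$. In case (b) the shortest path is unique, and its amplitude is a product of non-zero rational functions.

For (c), note that $c_d(\ii)$ is a polynomial in the entries of $U$, and that only finitely many such polynomials occur as $p,q$ vary. Each is positive at the Kirchhoff conditions. The zero set of a non-trivial real analytic function on a connected Lie group is closed and has measure zero.
\end{proof}

\subsection{Determinant representation}\label{subsec:det}
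The definition of $\tau$ involves infinitely many walks. We now replace it by a finite computation. If $p$ or $q$ is not an end, insert there a vertex of degree two, at which the function and its derivative are continuous. This changes neither the operator nor $r$. In the new graph $p$ and $q$ can be taken to be ends $\alpha$ and $\beta$, and $\sum_{i\in\cI}a_i=L$. For this graph set
\begin{equation}\label{Z}
Z=P(1+T)+Q(1-T)+\zeta\Lambda(1+T),\qquad
M=\begin{pmatrix}Z&Qe_\beta\\ e_\alpha^T(1+T)&0\end{pmatrix},
\end{equation}
and
\begin{equation}\label{DN}
D=\det Z,\qquad N=-\det M=e_\alpha^T(1+T)\adj(Z)\,Qe_\beta .
\end{equation}
These are polynomials in $\zeta$ and the $z_i$. Substituting $z_i=\e^{-\kappa a_i}$ and collecting equal exponents gives a finite sum $N=\sum_\ell N_\ell(\zeta)\e^{-\kappa\ell}$.

\begin{theorem}\label{thm:tau}
Let $p,q$ be any two points of $\cG$. Then $\tau(p,q)=\min\{\ell:N_\ell\not\equiv0\}$, with $\min\emptyset=\infty$. If $\tau$ is finite, the following hold.
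\begin{enumerate}
\item[(i)] $\tau=\sum_in_ia_i$ with $n_i\in\{0,1,2\}$, where the sum runs over the internal edges of the subdivided graph.
\item[(ii)] $\tau\le2L-d$, and $\tau\le L$ if $\cG$ is compact.
\item[(iii)] $\nu\le\rank AB^\dagger$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:A}. Examples \ref{ex:michelson} and \ref{ex:order} show that (ii) and (iii) cannot be improved.

\section{Classical solutions of the Klein-Gordon and the wave equation}\label{sec:classical}

\subsection{The kernel}
Let $m\ge0$. The function $\sin(t\sqrt\lambda)/\sqrt\lambda$ is entire in $\lambda$ and bounded on real half-lines $[\lambda_0,\infty)$. So \eqref{kernel} is a bounded operator even if $-\Delta_{A,B}+m^2$ is not positive. The solution with Cauchy data $(f,\dot f)$ is $\partial_tG_m(t)f+G_m(t)\dot f$.

For $|s|>m$ put $\kappa(s)=s(1+m^2/s^2)^{1/2}$. Then $\kappa(s)-s$ is holomorphic at infinity and vanishes there. Fix $\rho>m$ such that
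\begin{equation}\label{rho}
|\kappa(s)-s|\le1,\qquad|\kappa(s)|\ge1+2\|\Lambda\|\qquad\text{for }|s|\ge\rho.
\end{equation}

\begin{proposition}\label{prop:kernel}
The operator $G_m(t)$ has an integral kernel which is odd in $t$ and for $t\ge0$ is given by
\begin{equation}\label{contour}
G_m(t)(p,q)=\frac1{2\pi\ii}\oint_{|s|=\rho}\e^{st}R_t(\kappa(s);p,q)\,ds .
\end{equation}
It is bounded by $C\e^{C|t|}$ uniformly in $p,q$. It is continuous at $(t,p,q)$ unless $|t|$ is the length of a walk from $q$ to $p$.
\end{proposition}

\begin{proof}
Consider a walk of length $\ell$ and amplitude $W$ traversing $n$ edges. The function
\[
\varphi(s)=\frac{W(1/\kappa(s))}{2\kappa(s)}\,\e^{-(\kappa(s)-s)\ell}=\sum_{k\ge0}\varphi_ks^{-k-1}
\]
is holomorphic for $|s|\ge\rho$ and vanishes at infinity. For $t>\ell$ the walk contributes to \eqref{contour} the entire function
\begin{equation}\label{F}
F(t)=\frac1{2\pi\ii}\oint_{|s|=\rho}\e^{s(t-\ell)}\varphi(s)\,ds=\sum_{k\ge0}\varphi_k\frac{(t-\ell)^k}{k!}.
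\end{equation}
By \eqref{rho}, $|F(t)|\le\rho\,3^{n+1}\e^{(\rho+1)t}$ for $t>\ell$. Summing over the walks shorter than $t$ gives the exponential bound. The continuity statement follows because this sum is locally finite.

For $s>\rho$ one has $\int_\ell^\infty\e^{-st}F(t)\,dt=\e^{-s\ell}\varphi(s)$. By Fubini's theorem and \eqref{green}, the Laplace transform of \eqref{contour} is therefore $R(\kappa(s);p,q)$ for large $s$. By the spectral theorem the Laplace transform of the operator $G_m(t)$ is $(-\Delta_{A,B}+m^2+s^2)^{-1}$, which has this same kernel. Take matrix elements between compactly supported functions. They are continuous in $t$; for \eqref{contour} this follows from dominated convergence. Uniqueness of the Laplace transform completes the proof.
\end{proof}

From now on $G_m(t)(p,q)$ denotes this version of the kernel. For fixed $p,q$, call $(\ell,\ell']$ a \emph{regular interval} if $\ell<\ell'$ are consecutive walk lengths. If there is a largest walk length $\ell$, we also call $(\ell,\infty)$ regular. On a regular interval $R_t$ does not depend on $t$, so there the kernel is the restriction of an entire function of $t$.

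\subsection{The exact light cone}
The following is our main result. It is proved in Appendix \ref{app:B}.

\begin{theorem}\label{thm:main}
Let $\cG$ be a finite metric graph with arbitrary local self-adjoint boundary conditions, and let $p,q$ be any two points.
\begin{enumerate}
\item[(i)] For every $m\ge0$ the kernel $G_m(t)(p,q)$ vanishes for $|t|\le\tau(p,q)$. If $\tau<\infty$, then
\[
G_m(t)(p,q)=\frac{\gamma}{2\,\nu!}\,(t-\tau)^\nu\,\big(1+O(t-\tau)\big),\qquad t\downarrow\tau.
\]
\item[(ii)] For $m>0$ the function $t\mapsto G_m(t)(p,q)$ has only finitely many zeros in any bounded subset of $(\tau,\infty)$. In particular \eqref{main} holds.
\item[(iii)] For $m=0$ the kernel vanishes throughout the regular interval containing $t$ if and only if $R_t$ has no poles. Otherwise its zeros in that interval are isolated.
\item[(iv)] Suppose that $G_0(\cdot)(p,q)$ vanishes on an interval $(t_1,t_2)$ with $t_1\ge0$ and $t_2-t_1>2L$. Then it vanishes for all $t>\min(t_1,2L-d)$. If $\cG$ is compact, it vanishes identically.
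\end{enumerate}
\end{theorem}

Since $\tau\ge d$, part (i) contains the finite propagation speed theorem of \cite{S} without its restrictions. In the cases of Proposition \ref{prop:geodesic}, part (ii) says that the massive kernel fills the whole light cone $|t|\ge d(p,q)$. Theorems \ref{thm:tau} and \ref{thm:main} together give a dichotomy for $m>0$: a kernel that vanishes on any time interval beyond the bound \eqref{bounds} vanishes at all times.

\begin{corollary}\label{cor:support}
For $m>0$ the support of the kernel, as a distribution on $\R\times\cG^\circ\times\cG^\circ$, is the closure of $\{(t,p,q):|t|>\tau(p,q)\}$. Consequently, let $\cO\subset\R\times\cG^\circ$ and $Y\subset\cG^\circ$ be open. All solutions with Cauchy data supported in $Y$ vanish on $\cO$ if and only if $|t|\le\tau(p,q)$ for all $(t,p)\in\cO$ and $q\in Y$.
\end{corollary}

\begin{proof}
The kernel vanishes outside the stated set by (i). Let $|t|>\tau(p,q)$. By (ii) there are times $t'$ arbitrarily close to $t$ such that $|t'|$ is not a walk length and $G_m(t')(p,q)\ne0$. The kernel is continuous at $(t',p,q)$, so this point lies in the support. For the second assertion, the solutions vanish on $\cO$ exactly when the kernel vanishes on the open set $\cO\times Y$.
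\end{proof}

The arrival time also replaces the distance in Varadhan's formula. This extends the Kirchhoff asymptotics of \cite{BHJ} to all local boundary conditions.

\begin{corollary}\label{cor:heat}
If $0<\tau(p,q)<\infty$, then as $t\downarrow0$
\[
\e^{t\Delta_{A,B}}(p,q)=\gamma\Big(\frac{2t}{\tau}\Big)^{\nu}\,\frac{\e^{-\tau^2/4t}}{\sqrt{4\pi t}}\,\big(1+O(t)\big).
\]
\end{corollary}

\begin{proof}
The spectral theorem gives
\[
\e^{t\Delta_{A,B}}=(4\pi t)^{-1/2}\int_0^\infty \frac ut\,\e^{-u^2/4t}\,G_0(u)\,du.
\]
By Proposition \ref{prop:kernel} the same identity holds for the kernels. Insert Theorem \ref{thm:main}(i), put $u=\tau+w$, and use $\int_0^\infty\e^{-\tau w/2t}w^\nu dw=\nu!\,(2t/\tau)^{\nu+1}$. The exponential bound on $G_0$ makes the range $w\ge\varepsilon$ negligible.
\end{proof}

\section{Free quantum fields on metric graphs}\label{sec:fields}

\subsection{The commutator function}
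Let $m>0$ be such that $-\Delta_{A,B}+m^2$ is strictly positive, and let $h$ be its square root. Let $a,b$ be the annihilation operators for particles and antiparticles on the bosonic Fock space over $L^2(\cG)\oplus L^2(\cG)$. The complex field of \cite{S}, written without eigenfunction expansions, is
\[
\Psi(t,f)=\tfrac1{\sqrt2}\Big(a\big(h^{-1/2}\e^{\ii ht}f\big)+b^\star\big(\overline{h^{-1/2}\e^{-\ii ht}f}\big)\Big).
\]
The canonical commutation relations give $[\Psi(t,f),\Psi(t',g)]=0$ and
\begin{equation}\label{comm}
\begin{split}
[\Psi(t,f),\Psi(t',g)^\star]&=\tfrac12\big\langle f,h^{-1}\big(\e^{-\ii h(t-t')}-\e^{\ii h(t-t')}\big)g\big\rangle\\
&=-\ii\langle f,G_m(t-t')g\rangle .
\end{split}
\end{equation}
For real boundary conditions, taking $b=a$ and $f$ real gives the hermitian field. It has the same commutator function, so the next statement applies to it as well.

\begin{corollary}\label{cor:fields}
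Let $\cO_1,\cO_2\subset\R\times\cG^\circ$ be open. The fields smeared in $\cO_1$ commute with all fields and adjoint fields smeared in $\cO_2$ if and only if
\[
|t-t'|\le\tau(p,q)\qquad\text{for all }(t,p)\in\cO_1,\ (t',q)\in\cO_2 .
\]
In the cases of Proposition \ref{prop:geodesic} they commute if and only if $\cO_1$ and $\cO_2$ are space-like separated.
\end{corollary}

\begin{proof}
By \eqref{comm} the fields commute exactly when the kernel vanishes on the open set of all such triples $(t-t',p,q)$. Now apply Corollary \ref{cor:support}. If $\tau=d$, the inequality must be strict, because $t$ can be varied.
\end{proof}

\subsection{Examples}

\begin{example}[A Michelson interferometer]\label{ex:michelson}
Let four edges meet at a vertex $v$ with scattering matrix
\[
S_v=\begin{pmatrix}0&H\\H&0\end{pmatrix},\qquad H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
This is \eqref{S} with $\Lambda=0$ and $Q=(1+S_v)/2$. Edges 1 and 2 have length at least $d/2$ and Neumann conditions at their far ends. They carry $p$ and $q$, each at distance $d/2$ from $v$. Edges 3 and 4 have length $a$, with a Neumann and a Dirichlet condition at their far ends, respectively.

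Since $(S_v)_{12}=0$, a walk from $q$ to $p$ with non-zero amplitude must run up and down edge 3 or edge 4. Each of these two excursions has amplitude $1/2$. Hence $\tau=d+2a$, while $L$ can be any number $\ge d+2a$. If edge 4 is made external, one excursion remains. Again $\tau=d+2a$, and now $L$ can be any number $\ge d+a=(\tau+d)/2$.

The case $\tau=d$ is realized by a Kirchhoff interval or half-line. Thus every triple $(d,\tau,L)$ with $0<d\le\tau$ allowed by \eqref{bounds} occurs, including the cases of equality. If edges 3 and 4 both have length $a$ and Neumann ends, the two excursions always cancel and $\tau=\infty$.
\end{example}

\begin{example}[A ring with magnetic flux]
Long delays also occur when all vertices are transmitting. Let $p,q$ be antipodal on a circle of circumference $2d$. At the midpoints of the two arcs attach, with Kirchhoff conditions, edges of lengths $a<b$ with Neumann ends. At one further point let $\psi$ and $\psi'$ change sign, which describes a flux $\pi$.

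A walk that stays on the circle forms, together with its mirror image, a closed curve of odd winding number. So the two amplitudes cancel. The shortest remaining walk is unique. It has length $d+2a$ and amplitude $\pm4/9$. Thus $\tau=d+2a$ and $L=2d+a+b$, and $\tau/L$ can be arbitrarily close to $1$.
\end{example}

\begin{example}[The order of the front]\label{ex:order}
On the single vertex graph with $n\ge2$ edges let $P=0$. Let $\Lambda$ be the tridiagonal matrix of the form $\sum_{k<n}|\psi_{k+1}-\psi_k|^2$, so that $r=n-1$. Then $S=2(1+\zeta\Lambda)^{-1}-1$ and $S_{n1}=2\zeta^{n-1}+O(\zeta^n)$. For points in the interiors of edges $n$ and $1$ we get $\nu=r$.
\end{example}

\begin{example}[Massless lacunae]
On $[0,L]$ with Dirichlet conditions take $p=q=x<L/2$. Then $G_0$ equals $1/2$ for $0<t<2x$, vanishes for $2x<t<2L-2x$, and equals $-1/2$ for $2L-2x<t<2L$. On the Dirichlet half-line $G_0$ equals $1/2$ for $|x-y|<t<x+y=2L-d$ and vanishes afterwards. So both constants in Theorem \ref{thm:main}(iv) are optimal. By Theorem \ref{thm:main}(ii) any positive mass removes these lacunae.
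\end{example}

\appendix
\section{Proof of Theorem \ref{thm:tau}}\label{app:A}

We work on the subdivided graph of Section \ref{subsec:det}. For the ends $p=\alpha$ and $q=\beta$ we have $\eta(p)=(1+T)e_\alpha$ and $\eta(q)=(1+T)e_\beta$, and the direct term in \eqref{green} is $(1+T)_{\alpha\beta}$. Hence
\[
R=\tfrac\zeta2\,e_\alpha^T(1+T)(1-ST)^{-1}(1+S)e_\beta .
\]
By \eqref{S}, $(1+\zeta\Lambda)(1-ST)=Z$ and $(1+\zeta\Lambda)(1+S)=2Q$. Therefore
\begin{equation}\label{ratio}
R=\zeta\,e_\alpha^T(1+T)Z^{-1}Qe_\beta=\zeta N/D .
\end{equation}
Write $N=\sum_nN^{(n)}(\zeta)z^n$ in multi-index notation, and put $n\cdot a=\sum_in_ia_i$. Let $2-n$ be the multi-index with entries $2-n_i$.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(a)] $N$ and $D$ have degree at most $2$ in each $z_i$ and at most $r$ in $\zeta$.
\item[(b)] If $N^{(n)}\not\equiv0$, then $d\le n\cdot a\le2L-d$.
\item[(c)] If $\cG$ is compact, then $N^{(n)}(\zeta)=\pm N^{(2-n)}(-\zeta)$ with a sign independent of $n$, and $\zeta N/D$ is an even function of $\kappa$.
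\end{enumerate}
\end{lemma}

\begin{proof}
The variable $z_i$ occurs in only two columns of $Z$ and of $M$, and it occurs affinely. Both matrices are affine in $\zeta$, with a coefficient of rank at most $r$. This proves (a).

The external edges break the symmetry $\kappa\to-\kappa$. To restore it we introduce a further variable $\sigma$. Let $J_\sigma$ be diagonal, with entry $1$ at internal ends and $\sigma$ at external ends. Define $Z_\sigma$ by replacing $Q(1-T)$ in \eqref{Z} by $QJ_\sigma(1-T)$. Define $M_\sigma$ and the coefficients $N^{(n)}(\zeta,\sigma)$ accordingly. Part (a) remains valid, and $\sigma=1$ gives the original quantities.

We claim that
\begin{equation}\label{lower}
N^{(n)}(\zeta,\sigma)\not\equiv0\quad\Longrightarrow\quad n\cdot a\ge d.
\end{equation}
Set $z_i=0$ for all $i$ with $n_i=0$. This does not affect the coefficient of $z^n$. Group the ends according to the connected components of the graph with vertex set $\cV$ and edge set $\{i:n_i\ge1\}$. The matrices $1+T$, $Q$, $Z_\sigma$, and hence $\adj Z_\sigma$, are now block diagonal. By \eqref{DN} the numerator vanishes unless $v(\alpha)$ and $v(\beta)$ lie in the same component. In that case the edges with $n_i\ge1$ contain a path between these vertices, which proves \eqref{lower}.

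Let $T'$ arise from $T$ by $z_i\to1/z_i$. Let $\widehat T$ equal $T$ on the internal ends and the identity on the external ends. Then
\[
(1+T')\widehat T=1+T,\qquad J_\sigma(1-T')\widehat T=-J_{-\sigma}(1-T),\qquad\det\widehat T=(-1)^{|\cI|}\prod_iz_i^2 .
\]
Using $\Lambda=Q\Lambda$ we obtain
\begin{align*}
Z_\sigma(-\zeta,1/z)\,\widehat T&=(P-Q)\,Z_{-\sigma}(\zeta,z),\\
M_\sigma(-\zeta,1/z)\,\diag(\widehat T,-1)&=\diag(P-Q,1)\,M_{-\sigma}(\zeta,z).
\end{align*}
Taking determinants in the second identity gives
\[
N^{(n)}(\zeta,\sigma)=\pm N^{(2-n)}(-\zeta,-\sigma),
\]
with a sign independent of $n$. If $N^{(n)}(\zeta,1)\not\equiv0$, then \eqref{lower} applies both to $n$ and to $2-n$. Since $(2-n)\cdot a=2L-n\cdot a$, this proves (b).

If $\cG$ is compact, $\sigma$ does not occur, and the first claim in (c) follows. Dividing the determinants of the two identities shows that $N/D$ changes sign under $(\zeta,z)\to(-\zeta,1/z)$, that is, under $\kappa\to-\kappa$.
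\end{proof}

We now prove the theorem. Since $Z=1$ at $\zeta=0$, $z=0$, we have $D\to1$ as $\kappa\to+\infty$. By \eqref{ratio}, $R\equiv0$ if all $N_\ell$ vanish. Otherwise $R\sim\zeta N_\ell(\zeta)\e^{-\kappa\ell}$ for the smallest $\ell$ with $N_\ell\not\equiv0$. Comparison with \eqref{asym} shows that $\ell=\tau$ and that $N_\tau$ vanishes to order exactly $\nu$ at $\zeta=0$.

Now (i) and (iii) follow from Lemma \ref{lem:N}(a), and $\tau\le2L-d$ follows from Lemma \ref{lem:N}(b). In the compact case Lemma \ref{lem:N}(c) gives $N_{2L-\tau}(-\zeta)=\pm N_\tau(\zeta)\not\equiv0$. Minimality of $\tau$ then yields $\tau\le2L-\tau$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:B}

Fix $p$ and $q$. As the kernel is odd in $t$, it suffices to consider $t>0$.

\subsection{The wave front}
For $t\le\tau$ we have $R_t=0$, so the kernel vanishes by \eqref{contour}. On the regular interval starting at $\tau$ it is given by \eqref{F} with $\ell=\tau$ and $W=c_\tau$. In this case $\varphi(s)=\frac12\gamma s^{-\nu-1}(1+O(1/s))$, which proves (i).

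\subsection{Two lemmas}
For $t$ in a regular interval put $\Phi(s)=R_t(\kappa(s))$, $|s|\ge\rho$. On this interval the kernel coincides with the entire function
\[
E(u)=\frac1{2\pi\ii}\oint_{|s|=\rho}\e^{su}\,\Phi(s)\,ds .
\]

\begin{lemma}\label{lem:entire}
$E\equiv0$ if and only if $\Phi$ extends to an entire function.
\end{lemma}

\begin{proof}
The derivative $E^{(k)}(0)$ is the coefficient of $s^{-k-1}$ in the Laurent series of $\Phi$.
\end{proof}

\begin{lemma}\label{lem:even}
If $\Phi$ extends to an even entire function, then $t\le\tau$.
\end{lemma}

\begin{proof}
Let $\operatorname{Re}s\ge0$ and $|s|\ge\rho$. By \eqref{rho}, $\operatorname{Re}\kappa(s)\ge-1$, and the finitely many functions $c_\ell(1/\kappa(s))$ in \eqref{Rt} are bounded. Hence $|\Phi(s)|\le C/|s|$. By evenness the same bound holds for $\operatorname{Re}s\le0$, so $\Phi\equiv0$ by Liouville's theorem. Thus $R_t\equiv0$. But for $t>\tau$ the function $R_t$ has the asymptotics \eqref{asym} and is not identically zero.
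\end{proof}

\subsection{Positive mass}
Suppose the kernel has infinitely many zeros in a bounded subset of $(\tau,\infty)$. This subset meets only finitely many regular intervals. So $E\equiv0$ for one of them, and this interval lies in $(\tau,\infty)$. By Lemma \ref{lem:entire} the corresponding function $\Phi$ is entire.

In the strip $|\operatorname{Im}s|<m$ the number $s^2+m^2$ has positive real part. With the principal square root,
\[
s\mapsto R_t\big(\sqrt{s^2+m^2}\,\big)
\]
is therefore meromorphic and even in this strip. It agrees with $\Phi$ for real $s>\rho$, and hence on the whole strip. So $\Phi$ is even. Since $t>\tau$, this contradicts Lemma \ref{lem:even} and proves (ii).

\subsection{Zero mass}
Now $\kappa(s)=s$ and $\Phi=R_t$, so (iii) is Lemma \ref{lem:entire}.

Under the hypothesis of (iv), $R_t$ is entire for every $t\in(t_1,t_2)$. Taking differences shows that $c_\ell(1/\kappa)/\kappa$ is entire for $t_1<\ell<t_2$. This function is rational and vanishes at infinity, so $c_\ell\equiv0$. Thus $R_*=R_t$ does not depend on $t\in(t_1,t_2)$, and its exponents $\ell$ are at most $t_1$. By Lemma \ref{lem:green}, $R-R_*=O(\e^{-\kappa t_2})$.

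By \eqref{ratio},
\[
\zeta N-DR_*=D\,(R-R_*).
\]
By Lemma \ref{lem:N}(a) the left side is a finite sum of rational functions times $\e^{-\kappa\ell}$, with $\ell\le t_1+2L<t_2$. The right side is $O(\e^{-\kappa t_2})$ as $\kappa\to+\infty$. So both sides vanish and $R=R_*$. It follows that $c_\ell\equiv0$ for all $\ell>t_1$, since otherwise the first such non-zero term would dominate $R-R_*$.

If $R_*\equiv0$, then $\tau=\infty$ and we are done. Otherwise let $\ell_*\le t_1$ be the largest exponent in $R_*$. In a product of two such sums the largest exponents add, and the exponents of $D$ are non-negative. So $DR_*=\zeta N$ and Lemma \ref{lem:N}(b) give $\ell_*\le2L-d$. For $t>\ell_*$ the function $R_t=R_*$ is entire, and the kernel vanishes by \eqref{contour}.

Finally, if $\cG$ is compact, then $R_*=\zeta N/D$ is even by Lemma \ref{lem:N}(c). Lemma \ref{lem:even} then gives $t\le\tau$ for $t\in(t_1,t_2)$, that is $R_*\equiv0$. This completes the proof of (iv). \qed

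\end{document}
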